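\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dom}{dom}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}
\newcommand{\cont}{2^{\aleph_0}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Perturbations in uncountable languages]
{On the Ryll-Nardzewski theorem up to perturbation in uncountable languages}
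\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Ben Yaacov gave a criterion for a complete countable continuous theory
  to be separably categorical up to perturbation.
  We extend his theorem to languages of any size: almost all countable
  reducts of a theory are categorical if and only if the criterion holds
  and the type spaces are scattered up to perturbation.
  The criterion alone says that all models are approximately
  $\aleph_0$-saturated up to perturbation, provided the theory has size
  less than $\min(\aleph_2,\cont)$, and we prove in ZFC that this bound
  is exact.
  One of the counterexamples is a complete classical theory with
  infinitely many $1$-types all of whose models are $\aleph_0$-saturated.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine how much of the countability hypothesis is
needed in the Ryll-Nardzewski theorem up to perturbation.

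Let $T$ be a complete continuous theory and $\fp$ a perturbation system
for $T$.
Ben Yaacov \cite[Lemma~3.4 and Theorem~3.5]{BY} proved that, when $T$ is
countable, $\fp$-$\aleph_0$-categoricity is equivalent to each of the
following conditions.
\begin{itemize}
\item[(S)] All models of $T$ are $\fp$-approximately $\aleph_0$-saturated.
\item[(I)] The set $[p^{\fp(\eps)}(\bar x^\eps,\bar a^\eps)]$ has an
  interior point in $\tS_n(\bar a)$, whatever the integer $n$, the finite
  tuple $\bar a$, the type $p \in \tS_n(\bar a)$ and $\eps > 0$.
\end{itemize}
Hanson \cite{Han} extended the theorem to distortion systems, again for
countable theories.
In classical logic (I) says that every $\tS_n(T)$ is finite, so it only
holds for theories which are essentially countable.
Once perturbations are allowed, it holds for theories whose type spaces have
arbitrarily large weight (Example~\ref{exm:Large}), and one would like to
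know what it means for them.
An uncountable theory may have no separable model, so there are two natural
ways to read the question.
We answer both.

The first is to ask for the separable categoricity of countable reducts.
In Theorem~\ref{thm:Club} we prove, with no restriction on the language,
that a club of countable reducts of $T$ are categorical up to perturbation
if and only if (I) holds and $T$ is \emph{$\fp$-scattered}.
The latter is a Cantor-Bendixson condition on the type spaces.
It cannot be dropped in general, but for countable $T$ it follows from (I),
and the statement is then that of Ben Yaacov.

The second is to ask whether (S) and (I), which make sense as they stand,
remain equivalent.
In Theorem~\ref{thm:Main} we prove that they are equivalent for all
theories of size at most $\kappa$ \emph{if and only if}
\begin{gather*}
  \kappa < \min(\aleph_2,\cont).
\end{gather*}
In particular, the theorem extends to size $\aleph_1$ exactly when the
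continuum hypothesis fails.
For weakly open systems, which include the unperturbed case, we go further:
the sharper characterisation of \cite[Theorem~3.15]{BY} holds whenever
$|T| < \min(\aleph_\omega,\cont)$ (Corollary~\ref{cor:Open}).
This second bound is exact if $\cont < \aleph_\omega$, and also after adding
any number of random reals to a model of GCH.
We do not know whether ZFC proves it exact.

The difficulty is that the omitting types theorem fails in uncountable
languages, as Fuhrken observed \cite{Fuh}.
The closest classical results concern atomic models.
Knight \cite{Kni}, Kueker \cite{Kue78} and Shelah \cite[IV.5.5]{She} showed
that a theory of size $\aleph_1$ with dense isolated types has an atomic
model, and our argument in size $\aleph_1$ adapts theirs.
Laskowski and Shelah \cite{LS} showed that this fails in size $\aleph_2$,
and that a non isolated type may then be realised in every model.
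To refute the equivalence of (S) and (I) one needs more.
\emph{Every} type over a finite set has to be unavoidable, including the
new types created in making the old ones unavoidable.

\medskip

In Section~\ref{sec:Pert} we recall what we need about perturbations and
define scattered theories.
Section~\ref{sec:Club} deals with countable reducts, and
Section~\ref{sec:Sat} with the implication from (S) to (I).
In Section~\ref{sec:Cntr} we construct the counterexamples and deduce the
exact bound.
Section~\ref{sec:Open} concerns the bound for weakly open systems and ends
with a question.

\medskip

Our setting is continuous first order logic \cite{BU}, and our notation
follows \cite{BY}.
Throughout, $T$ is a complete theory in a language $\cL$, and
$|T| = |\cL| + \aleph_0$.
We leave aside the trivial case where the models of $T$ are compact.
Formulae are built from a fixed countable full system of connectives.
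A \emph{basic} set is a set of types $[\varphi < 1/2]$, or a finite product
of such sets.
Classical structures carry the $\{0,1\}$-valued metric.

\section{Perturbations and scattered theories}
\label{sec:Pert}

\subsection{Perturbation systems}

A \emph{perturbation system} $\fp$ provides a closed, reflexive and
symmetric relation $\fp(\eps)$ on $\tS_n(T)$ for all $\eps \geq 0$ and $n$.
One requires that $\fp(0)$ be equality, that
$\fp(\eps) = \bigcap_{\eps' > \eps} \fp(\eps')$, and that
$\fp(\eps) \circ \fp(\eps') \subseteq \fp(\eps+\eps')$.
In addition, if $(p,q) \in \fp(\eps)$ then a realisation of $p$ is sent to
one of $q$ by some \emph{$\fp(\eps)$-perturbation}, namely a mapping
$f\colon M \to N$ between models such that
$(\tp(\bar a),\tp(f\bar a)) \in \fp(\eps)$ for all $\bar a \in M$.
By \cite[Section~1]{BY}, one may prescribe $M$ and the realisation of $p$,
and the $\fp(\eps)$-perturbations share a modulus of uniform continuity.

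\begin{ntn}
  Let $E_\eps \subseteq \tS_n(T)^2$ consist of the pairs $(p,q)$ such that
  $(p,r) \in \fp(\eps)$ and $d(r,q) \leq \eps$ for some $r$.
  Thus $E_\eps(p) = [p^{\fp(\eps)}(\bar x^\eps)]$.
  We write $p \sim_\eps q$ if $(p,q)$ or $(q,p)$ belongs to $E_\eps$.
  A set $O$ is \emph{$\eps$-narrow} if $O^2 \subseteq E_\eps$.
\end{ntn}

For $\bar a$ of length $m$ we identify $\tS_n(\bar a)$ with the fibre of
$\tS_{n+m}(T)$ over $\tp(\bar a)$.
Condition (I) then says that $E_\eps(p) \cap \tS_n(\bar a)$ always has
non empty interior in $\tS_n(\bar a)$.
Its restriction to $n = 1$ will be called (I$_1$).

A model $M$ is \emph{$\fp$-approximately $\aleph_0$-saturated} if for all
finite $\bar a \in M$, $p \in \tS_1(\bar a)$ and $\eps > 0$ there is
$b \in M$ with $\tp(b\bar a) \in E_\eps(p)$.
The same then holds for $n$-types \cite[Lemma~2.3]{BY}, in any language.
A non empty open subset of $\tS_1(\bar a)$ is realised in every model
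containing $\bar a$, so we always have
\begin{gather*}
  \text{(I)} \Longrightarrow \text{(I$_1$)} \Longrightarrow \text{(S)}.
\end{gather*}

\begin{fct}[{\cite[Lemma~3.4 and Theorem~3.5]{BY}}]
  \label{fct:BY}
  For countable $T$, each of \textup{(S)}, \textup{(I)} and
  \textup{(I$_1$)} is equivalent to $\fp$-$\aleph_0$-categoricity, that is,
  to the existence of a bijective $\fp(\eps)$-perturbation between any two
  separable models for every $\eps > 0$.
\end{fct}

\begin{lem}
  \label{lem:E}
  \begin{enumerate}
  \item The relations $E_\eps$ are closed.
    If $C \subseteq U$ with $C$ closed and $U$ open, then for small enough
    $\eta > 0$, $q \sim_\eta p \in C$ implies $q \in U$.
  \item For each $\eps > 0$ there is $0 < \delta \leq \eps$ such that, in
    any $\tS_n(T)$, if $p$ and $q$ are joined by at most four
    $\sim_\delta$-steps then $(p,q) \in E_\eps$.
    We then write $\delta \ll \eps$.
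  \item A mapping $\pi$ which forgets some variables is open and preserves
    $E_\eps$.
    If $\pi p \sim_\eps r$, then $r = \pi q$ for some $q \sim_\eps p$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By compactness the $E_\eps$ are closed and decrease to the diagonal,
  whence (i).
  Both $\fp(\eps)$ and the relation $d \leq \eps$ can be projected and
  lifted along $\pi$, and $\pi$ is open thanks to the quantifier $\inf$.
  This gives (iii).

  For (ii), suppose that $d(p,r) \leq \delta$ and $(r,q) \in \fp(\eta)$,
  where $\eta \leq 1$.
  Realise $p$ and $r$ by tuples $\bar a$ and $\bar b$ at distance at most
  $\delta$, and take a $\fp(\eta)$-perturbation $f$ with
  $f\bar b \models q$.
  For $s = \tp(f\bar a)$ we have $(p,s) \in \fp(\eta)$, and $d(s,q)$ tends
  to zero with $\delta$, uniformly in all the data.
  In a chain of bounded length we can therefore move all the perturbation
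  steps in front of the metric steps, and then apply the two triangle
  inequalities.
\end{proof}

\subsection{Scattered theories}

\begin{dfn}
  The theory $T$ is \emph{$\fp$-scattered} if, for all $n$ and $\eps > 0$,
  every non empty closed $F \subseteq \tS_n(T)$ has a non empty, relatively
  open, $\eps$-narrow subset.
  A type $p \in F$ is \emph{$\fp$-isolated in $F$} if $E_\eps(p) \cap F$ is
  a neighbourhood of $p$ in $F$ for all $\eps > 0$.
\end{dfn}

These are instances of the topometric notions of Cantor-Bendixson analysis
and of isolation studied in \cite{BYTop}.

\begin{lem}
  \label{lem:Scat}
  \begin{enumerate}
  \item Let $T$ be $\fp$-scattered and $F \subseteq \tS_n(T)$ closed and
    non empty.
    Every non empty open subset of $F$ contains the closure of a non empty
    $\eps$-narrow open subset of $F$.
    Also, $F$ has a $\fp$-isolated point.
  \item If $T$ has a $\fp$-approximately $\aleph_0$-saturated model of
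    density character less than $\cont$, then it is $\fp$-scattered.
    This applies whenever \textup{(S)} holds and $|T| < \cont$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) Given $O$, choose a non empty open $O' \subseteq F$ with
  $\overline{O'} \subseteq O$, apply the definition to $\overline{O'}$, and
  intersect the result with $O'$.
  Iterating, we get non empty $1/j$-narrow open sets $O_j$ with
  $\overline{O_{j+1}} \subseteq O_j$.
  A point of their intersection is $\fp$-isolated in $F$.

  (ii) Suppose that $F$ and $\eps$ witness that $T$ is not $\fp$-scattered.
  As $E_\eps$ is closed, every non empty open subset of $F$ contains the
  closures of two non empty open subsets $O_0$, $O_1$ such that
  $\overline{O_0} \times \overline{O_1}$ misses $E_\eps$.
  A binary tree of such sets yields $\cont$ types, no two of which form an
  $\eps$-narrow set.
  Let $\delta \ll \eps$ and let $D$ be dense in the given model,
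  $|D| < \cont$.
  Each of our types is two $\sim_\delta$-steps away from the type of a
  tuple in $D$.
  Two of them share that tuple, contradicting Lemma~\ref{lem:E}(ii).
\end{proof}

\subsection{Examples}
\label{sec:Chain}

Let $T$ be a classical theory whose language is an increasing union
$\bigcup_j \cL_j$.
For $\eps > 0$, let $\fp(\eps)$ relate two types if they agree on $\cL_j$,
where $j \geq 0$ is least such that $2^{-j} \leq \eps$.
This is a perturbation system, since a partial $\cL_j$-elementary mapping
extends to an $\cL_j$-elementary embedding into any sufficiently saturated
model (compare \cite[Section~1.4]{BY}).
We call it the \emph{chain system} of $(\cL_j)$.
For $\eps < 1$ we have $E_\eps = \fp(\eps)$.
A model is therefore $\fp$-approximately $\aleph_0$-saturated if and only if
all its $\cL_j$-reducts are $\aleph_0$-saturated.

\begin{exm}
  \label{exm:Large}
  Let $\cL_0$ consist of $\kappa$ distinct constants, $\kappa$ infinite,
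  and let $\cL_{j+1}$ add a unary predicate $Q_j$.
  The $Q_j$ are infinite, disjoint, and contain no constant.
  In a given type over $\bar a$, move into $Q_j$ all the new coordinates
  which are neither constants nor in any $Q_i$.
  The result is an isolated type with the same restriction to $\cL_j$, so
  (I) holds for the chain system.
  The type spaces of each $T\rest\cL_j$ are scattered, so $T$ is
  $\fp$-scattered.
  The weight of $\tS_1(T)$ is $\kappa$.

  Alternatively, let $\cL_0$ consist of countably many independent unary
  predicates, which give each point a colour $r \in 2^\omega$.
  Let $\cL_{j+1}$ add, for each $r$, an infinite set $Q_{j,r}$ of points of
  colour $r$, all these sets being disjoint.
  Then (I) holds for the same reason.
  But the $1$-types outside all the $Q_{j,r}$ form a Cantor set on which
  $E_{1/2}$ is equality, so this theory is not $\fp$-scattered.
\end{exm}

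\section{Categoricity of countable reducts}
\label{sec:Club}

Let $\cL' \subseteq \cL$ be countable and $T' = T\rest\cL'$.
We write $\rho$ for the restriction mapping on type spaces and on their
finite products, and put $\fp'(\eps) = \rho(\fp(\eps))$.

\begin{dfn}
  The sub-language $\cL'$ is \emph{categorical} if $\fp'$ is a perturbation
  system for $T'$ and $T'$ is $\fp'$-$\aleph_0$-categorical.
\end{dfn}

Categoricity up to perturbation does not pass to all reducts (forget the
$Q_j$ in Example~\ref{exm:Large}).
We therefore consider almost all of them, in the sense of Kueker's countable
approximations \cite{Kue77}.

Fix a large regular $\theta$.
Call $\cN$ \emph{suitable} if it is a countable elementary sub-structure of
$H(\theta)$ having $\cL$, $T$ and $\fp$ as members.
The traces $\cL \cap \cN$ of the suitable $\cN$ which contain a given finite
set include a club of countable subsets of $\cL$.
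If $\cL' = \cL \cap \cN$, then the basic sets belonging to $\cN$ are exactly
the preimages under $\rho$ of the basic sets for $T'$.

\begin{lem}
  \label{lem:Refl}
  Let $\cN$ be suitable and $\cL' = \cL \cap \cN$.
  \begin{enumerate}
  \item If $F,G \in \cN$ are closed subsets of $\tS_n(T)^k$, then
    $\rho(F \cap G) = \rho F \cap \rho G$.
  \item The family $\fp'$ is a perturbation system for $T'$, and the
    associated relations are $E'_\eps = \rho(E_\eps)$.
  \item For any finite $\bar a$ in a model of $T$, $\rho$ maps
    $\tS_n(\bar a)$ onto the space of $\cL'$-types over $\bar a$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) If $F$ and $G$ are disjoint, then $F$ is covered by finitely many
  basic sets which miss $G$.
  These can be chosen in $\cN$, so $\rho F$ and $\rho G$ are disjoint.
  In general let $t \notin \rho(F \cap G)$.
  Cover $\rho(F \cap G)$ by finitely many basic sets which miss $t$, and
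  let $U \in \cN$ be the preimage of their union.
  The disjoint case, applied to $F \setminus U$ and $G$, shows that
  $t \notin \rho F \cap \rho G$.

  (ii) Each $\fp'(\eps)$ is closed, reflexive and symmetric, and $\fp'(0)$
  is equality.
  By compactness, $\fp'(\eps) = \bigcap_{\eps' > \eps} \fp'(\eps')$.
  For rational radii the triangle inequality follows from (i), applied to
  $\fp(\eps) \times \tS_n(T)$ and $\tS_n(T) \times \fp(\eps')$, and the
  general case follows by taking intersections.
  A pair in $\fp'(\eps)$ lifts to a pair in $\fp(\eps)$, and a
  $\fp(\eps)$-perturbation witnessing the latter is a
  $\fp'(\eps)$-perturbation of the reducts.

  Clearly $\rho(E_\eps) \subseteq E'_\eps$.
  Conversely, let $(p,r) \in \fp(\eps)$ and $d(\rho r,q') \leq \eps$.
  In an $\aleph_0$-saturated model of $T$, any realisation of $r$ is within
  $\eps$ of some $\bar c \models q'$.
  Then $(p,\tp(\bar c)) \in E_\eps$ restricts to $(\rho p,q')$.

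  (iii) A reduct of an $\aleph_0$-saturated model is $\aleph_0$-saturated.
\end{proof}

A witness for (I$_1$) depends on the type, and a countable language cannot
contain all the witnesses.
Scatteredness makes them locally constant, one closed layer at a time.
Fix $m$ and $\eps > 0$, let $X = \tS_{1+m}(T)$, and let
$\pi\colon X \to \tS_m(T)$ forget the first variable.
Write $X_p$ for the fibre of $\pi$ through $p$.
Say that a basic set $W$ \emph{serves} $p$ if
\begin{gather*}
  \varnothing \neq W \cap X_p \subseteq E_\eps(p).
\end{gather*}

\begin{lem}
  \label{lem:Serve}
  Assume that $T$ is $\fp$-scattered and satisfies \textup{(I$_1$)}.
  For every non empty closed $F \subseteq X$ there are basic sets $O$ and
  $W$ such that $O$ meets $F$ and $W$ serves every member of $O \cap F$.
\end{lem}
\begin{proof}
  Let $\delta \ll \eps$ and let $p_0$ be $\fp$-isolated in $F$.
  By (I$_1$) there is an open $U \subseteq X$ with
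  $\varnothing \neq U \cap X_{p_0} \subseteq E_\delta(p_0)$.
  Choose a basic $W$ which meets $X_{p_0}$, with $\overline W \subseteq U$.
  Take $\eta \leq \delta$ as in Lemma~\ref{lem:E}(i) for this inclusion.
  Finally, choose a basic $O \ni p_0$ such that
  $O \subseteq \pi^{-1}(\pi W)$ and $O \cap F \subseteq E_\eta(p_0)$.

  Let $p \in O \cap F$.
  Then $W$ meets $X_p$.
  If $q \in W \cap X_p$ then $\pi q \sim_\eta \pi p_0$, so
  $q \sim_\eta q_0$ for some $q_0 \in X_{p_0}$.
  By the choice of $\eta$ we have $q_0 \in U$.
  Hence $p \sim_\delta p_0 \sim_\delta q_0 \sim_\delta q$, and
  $q \in E_\eps(p)$.
\end{proof}

\begin{thm}
  \label{thm:Club}
  For a complete theory $T$ in a language $\cL$ of any size, and a
  perturbation system $\fp$, the following conditions are equivalent.
  \begin{enumerate}
  \item The categorical sub-languages include a club of countable subsets
    of $\cL$.
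  \item The categorical sub-languages form a stationary set.
  \item The theory $T$ is $\fp$-scattered and satisfies \textup{(I)}.
  \item The theory $T$ is $\fp$-scattered and satisfies \textup{(I$_1$)}.
  \end{enumerate}
\end{thm}
\begin{proof}
  Clearly (i) implies (ii) and (iii) implies (iv).

  (ii) $\Longrightarrow$ (iii).
  Suppose that (I) fails for $p \in F = \tS_n(\bar a)$ and $\eps$.
  Choose a suitable $\cN$ containing $p$, $F$ and $\eps$ such that
  $\cL' = \cL \cap \cN$ is categorical.
  If a basic set $U \in \cN$ meets $F$, then by elementarity there is
  $q \in U \cap F \cap \cN$ with $(p,q) \notin E_\eps$.
  Lemma~\ref{lem:Refl}, applied to $\{(p,q)\}$ and $E_\eps$, gives
  $(\rho p,\rho q) \notin E'_\eps$.
  Thus $E'_\eps(\rho p)$ has no interior in $\rho F$, which is the space of
  $\cL'$-types over $\bar a$.
  This contradicts Fact~\ref{fct:BY}.

  Similarly, suppose that $F$ and $\eps$ witness that $T$ is not
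  $\fp$-scattered, and choose such an $\cN$ containing them.
  Each basic $U \in \cN$ which meets $F$ contains
  $q_0,q_1 \in F \cap \cN$ with $(q_0,q_1) \notin E_\eps$, and then
  $(\rho q_0,\rho q_1) \notin E'_\eps$.
  So $T'$ is not $\fp'$-scattered, contradicting Fact~\ref{fct:BY} and
  Lemma~\ref{lem:Scat}(ii).

  (iv) $\Longrightarrow$ (i).
  Let $\cN$ be suitable and $\cL' = \cL \cap \cN$.
  By Fact~\ref{fct:BY} it is enough to prove (I$_1$) for $T'$.
  Fix $m$ and a rational $\eps > 0$, with $X$ as above.
  Define closed sets $F_\xi$ as follows.
  Start with $F_0 = X$ and take intersections at limits.
  If $F_\xi \neq \varnothing$, let $O_\xi$ and $W_\xi$ be given by
  Lemma~\ref{lem:Serve} and put $F_{\xi+1} = F_\xi \setminus O_\xi$.
  The sequence ends with the empty set, and by elementarity we may assume
  that $(F_\xi,O_\xi,W_\xi)_\xi$ belongs to $\cN$.

  Let $p' \in \tS_{1+m}(T')$ be arbitrary.
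  By compactness there is a greatest $\xi$ such that $F_\xi$ contains an
  extension $p$ of $p'$.
  Then $p \in O_\xi$, so $W_\xi$ serves $p$.
  Since $p' \notin \rho F_{\xi+1}$, some basic neighbourhood of $p'$ has a
  preimage $V \in \cN$ which misses $F_{\xi+1}$.
  Now $\xi$ is the greatest ordinal such that $F_\xi$ meets $V$.
  It follows that $\xi \in \cN$, so $W_\xi \in \cN$, and
  $W_\xi = \rho^{-1}(W')$ for a basic set $W'$.
  By Lemma~\ref{lem:Refl}, the trace of $W'$ on the fibre through $p'$ is
  $\rho(W_\xi \cap X_p)$, which is non empty and contained in
  $E'_\eps(p')$.
\end{proof}

If $\cL$ is countable then (i) and (ii) say that $\cL$ itself is
categorical, and scatteredness follows from (I$_1$) by
Lemma~\ref{lem:Scat}(ii).
So the countable case of Theorem~\ref{thm:Club} is \cite[Theorem~3.5]{BY}.

\section{Saturation of all models}
\label{sec:Sat}

We start with arbitrary perturbation systems.
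The idea, taken from \cite{Kni,Kue78,She}, is that an atomic model of size
$\aleph_1$ can be built by extending countable atomic sets.

\begin{thm}
  \label{thm:Aleph1}
  If $T$ is $\fp$-scattered and $|T| \leq \aleph_1$, then \textup{(S)}
  implies \textup{(I)}.
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:Club} it suffices to prove (I$_1$).
  Fix a finite tuple $\bar a$ in an $\aleph_1$-saturated model, inside
  which we work.
  Call a family of elements \emph{atomic} if $\tp(\bar c\bar a)$ is
  $\fp$-isolated in $\tS_{|\bar c|}(\bar a)$ for each finite sub-family
  $\bar c$.
  The empty family is atomic.

  \smallskip\noindent\emph{Claim.}
  Let $C$ be a countable atomic family, $\bar c_0$ a finite sub-family, and
  $U_0 \subseteq \tS_1(\bar c_0\bar a)$ open and non empty.
  Then $U_0$ has a realisation $b$ such that $Cb$ is atomic.

  \smallskip
  Exhaust $C$ by finite sub-families
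  $\bar c_0 \subseteq \bar c_1 \subseteq \cdots$.
  By Lemma~\ref{lem:Scat}(i), choose for $j \geq 1$ a non empty,
  $1/j$-narrow open set $U_j \subseteq \tS_1(\bar c_j\bar a)$ whose closure
  projects into $U_{j-1}$.
  By compactness and saturation there is $b$ such that
  $p_j = \tp(b\bar c_j\bar a)$ belongs to $U_j$ for all $j$.

  Let $\delta \ll \eps$ and $j \geq 1/\delta$, and put
  $Y = \tS_{1+|\bar c_j|}(\bar a)$.
  We check that $E_\eps(p_j) \cap Y$ is a neighbourhood of $p_j$ in $Y$.
  Let $\pi$ forget the first variable, and let $U$ be an open set of types
  without parameters whose trace on $\tS_1(\bar c_j\bar a)$ is $U_j$.
  Choose an open $V \ni p_j$ with $\overline V \subseteq U$, and
  $\eta \leq \delta$ as in Lemma~\ref{lem:E}(i).
  Since $C$ is atomic, the set
  \begin{gather*}
    \{q \in V \cap Y \colon \pi q \in E_\eta(\pi p_j)\}
  \end{gather*}
  is a neighbourhood of $p_j$ in $Y$.
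  For $q$ in this set there is $q_0 \sim_\eta q$ with
  $\pi q_0 = \pi p_j$.
  Then $q_0 \in U_j$, so $p_j \sim_\delta q_0 \sim_\delta q$ and
  $q \in E_\eps(p_j)$, as desired.

  Any finite sub-family of $Cb$ is contained in $b\bar c_j$ for all large
  $j$.
  Projections between type spaces over $\bar a$ are open and preserve
  $E_\eps$, so the Claim follows.

  \smallskip
  Atomicity is preserved by unions of chains.
  Since $|T| \leq \aleph_1$, the Claim and the usual bookkeeping give an
  atomic family $(c_\xi \colon \xi < \omega_1)$ which realises every
  non empty open subset of $\tS_1(\bar c\bar a)$, for every finite
  sub-family $\bar c$.
  Its metric closure $M$ contains $\bar a$, and is an elementary
  sub-structure by the Tarski-Vaught test.

  Let $p \in \tS_1(\bar a)$ and $\delta \ll \eps$.
  By (S) there is $b \in M$ with $p \sim_\delta \tp(b\bar a)$.
  Take $c_\xi$ within $\delta$ of $b$ and let $q = \tp(c_\xi\bar a)$.
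  Then $E_\delta(q) \cap \tS_1(\bar a)$ is a neighbourhood of $q$ in
  $\tS_1(\bar a)$, and it is contained in $E_\eps(p)$.
\end{proof}

The system $\fp$ is \emph{weakly open} if for all $n$ and $\eps > 0$ there
is $\delta > 0$ such that $E_\delta(U) \subseteq E_\eps(U)^\circ$ for every
open $U \subseteq \tS_n(T)$.
This agrees with \cite[Definition~3.13]{BY}, since the $E_\eps$ generate the
uniform structure of the metric $\tilde d_\fp$ used there (see the proof of
\cite[Lemma~3.8]{BY}).
The identity system is weakly open.
For countable $T$ and weakly open $\fp$, \cite[Theorem~3.15]{BY} says that
categoricity is equivalent to:
\begin{itemize}
\item[(C)] For all $n$, every type is $\fp$-isolated in $\tS_n(T)$.
  In other words, $\tilde d_\fp$ induces the logic topology.
\end{itemize}
Clearly (C) implies (I).

The next proof combines the omitting types theorem for uncountable cardinals
(see \cite[Section~2.2]{CK}, and \cite{CI} for continuous logic) with a
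standard covering argument for scattered compact spaces.
It is in the spirit of Keisler's work \cite{Kei} on theories categorical in
their own power.

\begin{thm}
  \label{thm:Open}
  If $\fp$ is weakly open, $T$ is $\fp$-scattered and
  $|T| < \aleph_\omega$, then \textup{(S)} implies \textup{(C)}.
\end{thm}
\begin{proof}
  Let $\kappa$ be the least infinite cardinal which bounds the weights of
  all the $\tS_n(T)$.
  Some $\kappa$ formulae separate all types, so $T$ is a definitional
  expansion of a reduct of size $\kappa$, with the same models and the same
  type spaces.
  We may thus assume that $|T| = \kappa$.
  If $\kappa = \aleph_0$ we apply \cite[Theorem~3.15]{BY}.
  Otherwise $\kappa$ is a successor cardinal, so it is regular and some
  $X = \tS_n(T)$ has weight $\kappa$.
  We derive a contradiction.
  A \emph{$G_{<\kappa}$ set} is an intersection of fewer than $\kappa$ open
  subsets of $X$.

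  \smallskip\noindent\emph{Step 1.
    Each $E_\eps(p)$ contains a non empty $G_{<\kappa}$ set.}
  Suppose that $E_\eps(p)$ does not.
  Add $\kappa$ new constants.
  We build a continuous chain, of length $\kappa$, of sets $\Sigma$ of
  closed conditions, each consistent with $T$ and of size less than
  $\kappa$.
  There are two kinds of tasks, $\kappa$ of each.
  Given a formula $\varphi(x)$ with constants, we add
  $\varphi(c) = \inf_x \varphi(x)$ for an unused constant $c$.
  Given an $n$-tuple $\bar c$ of constants, we consider the set of
  $q \in X$ such that $\Sigma \cup q(\bar c)$ is consistent.
  It is non empty and defined by one condition for each finite part of
  $\Sigma$, so it is $G_{<\kappa}$ and contains some $q \notin E_\eps(p)$.
  As $E_\eps(p)$ is closed, a single condition of $q(\bar c)$ excludes it,
  and we add that condition.

  In a model of the union, the closure of the constants is a model of $T$.
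  It realises no member of $E_\delta(p)$ if $\delta \ll \eps$, contrary to
  (S).

  \smallskip\noindent\emph{Step 2.
    For each $\eps$ there is $\delta > 0$ such that every $p$ admits a
    $G_{<\kappa}$ set $G$ with
    $E_\delta(p) \subseteq G \subseteq E_\eps(p)$.}
  Take $\eps_1 \ll \eps$, then $\delta_1 \leq \eps_1$ witnessing weak
  openness for $\eps_1$, then $\delta \ll \delta_1$.
  By Step~1 there are a type $q$ and a family $\cU$ of fewer than $\kappa$
  open neighbourhoods of $q$, closed under finite intersections, such that
  $\bigcap_{U \in \cU} \overline U \subseteq E_\delta(p)$.
  Put $G = \bigcap_{U \in \cU} E_{\eps_1}(U)^\circ$.
  Using compactness for the third inclusion, we have
  \begin{gather*}
    E_\delta(p) \subseteq E_{\delta_1}(q) \subseteq G
    \subseteq E_{\eps_1}\Bigl( \bigcap_{U \in \cU} \overline U \Bigr)
    \subseteq E_\eps(p).
  \end{gather*}

  \smallskip\noindent\emph{Step 3.
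    For each $\eps$, fewer than $\kappa$ sets $E_\eps(p)$ cover $X$.}
  Call a set \emph{thin} if it can be so covered.
  By regularity, a union of fewer than $\kappa$ thin sets is thin.
  Let $Y$ be the union of all thin open sets.
  Its compact subsets are thin, so it suffices to show that $Y = X$.
  If not, let $p$ be $\fp$-isolated in $X \setminus Y$, and take $\delta$
  and $G$ from Step~2.
  There is a closed neighbourhood $K$ of $p$ with
  $K \setminus Y \subseteq E_\delta(p) \subseteq G$.
  Then $K \setminus G$ is a union of fewer than $\kappa$ compact subsets of
  $Y$, and $G$ is thin.
  So $K$ is thin and $p \in Y$, which is absurd.

  \smallskip
  By Step~3 there is $D \subseteq X$ of size less than $\kappa$ such that
  $E_{1/j}(D) = X$ for all $j$.
  By Lemma~\ref{lem:E}, the sets $E_{1/j}(p)$ with $p \in D$ form a network:
  every open set is a union of some of them.
  In a compact Hausdorff space the weight is the least size of a network
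  \cite[Theorem~3.1.19]{Eng}, so the weight of $X$ is less than $\kappa$,
  a contradiction.
\end{proof}

Together with Lemma~\ref{lem:Scat}(ii) this gives:

\begin{cor}
  \label{cor:Open}
  If $\fp$ is weakly open and $|T| < \min(\aleph_\omega,\cont)$, then
  \textup{(S)}, \textup{(I)} and \textup{(C)} are equivalent.
\end{cor}

\section{Counterexamples}
\label{sec:Cntr}

All the theories in this section are classical.
We construct them with countably many sorts and then reduce to a single one.

We make repeated use of the following standard argument.
Suppose we are given a class of \emph{rich} models of a consistent theory,
including the $\aleph_0$-saturated ones, and a notion of isomorphism between
suitably closed finite subsets.
Suppose that these isomorphisms form a non empty back-and-forth system
between any two rich models.
Then the theory is complete and the isomorphisms are elementary.
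Moreover, every rich model is $\aleph_0$-saturated, as one sees by comparing
it with an $\aleph_0$-saturated elementary extension.

\subsection{Reduction to one sort}

Let $T$ be complete, with sorts $\Sigma_1,\Sigma_2,\ldots$.
Add a sort $H$ and, for each $k \geq 1$, the graph of a function $g_k$ from
the injective $k$-tuples of $H$ to $\Sigma_k$.
Let $\widehat T$ consist of $T$ and the following axioms: given distinct
$h_1,\ldots,h_n \in H$, where $n \geq 0$, any assignment of values to the
injective tuples from $h_1,\ldots,h_n,x$ in which $x$ occurs is attained by
some new $x \in H$.
This is consistent, as we may add points to $H$ one at a time.

Call a model of $\widehat T$ rich if its reduct to $T$ is
$\aleph_0$-saturated.
Consider bijections between finite sets closed under the $g_k$ which commute
with the $g_k$ and are elementary in the sense of $T$ on the old sorts.
Between rich models, such a bijection extends to any element of an old sort
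by saturation.
To extend it to $h \in H$, first extend it to the finitely many new values
of the $g_k$ and then use the axioms.
So the standard argument applies.

Let $T^\circ$ be the one-sorted theory of $H$, with a predicate for each
formula of $\widehat T$ whose free variables lie in $H$.
Each $g_k$ is onto, so the old sorts are imaginary sorts of $H$, and every
model of $T^\circ$ is the sort $H$ of a model of $\widehat T$.
We have proved:

\begin{lem}
  \label{lem:OneSort}
  The theory $T^\circ$ is complete, $|T^\circ| = |T|$, and $g_1$ identifies
  $\tS_1(T^\circ)$ with the space of $1$-types of $T$ in the sort
  $\Sigma_1$.
  A model of $T^\circ$ is $\aleph_0$-saturated as soon as the model of $T$
  which it interprets is.
\end{lem}

\subsection{A theory of size continuum}

Call a complete theory \emph{first countable} if it has finitely many sorts
and at most $\cont$ symbols, and each complete type in finitely many
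variables is implied, modulo the theory, by countably many of its formulae.
Such a theory has at most $\cont$ types.

\begin{lem}
  \label{lem:Step}
  Every first countable theory $T$ has a first countable extension $T^+$,
  with one more sort, such that:
  \begin{enumerate}
  \item A type of $T^+$ in the old sorts is determined by its restriction
    to the language $\cL$ of $T$.
  \item The $\cL$-reduct of every model of $T^+$ is $\aleph_0$-saturated.
  \end{enumerate}
\end{lem}
\begin{proof}
  List, with repetitions, all complete types $p_r(x,\bar y)$ of $T$, where
  $r \in 2^\omega$ and $x$ is a single variable of any sort.
  Choose formulae $\varphi_{r,n} \in p_r$, each implying the previous one,
  which together imply $p_r$.
  Put
  \begin{gather*}
    \psi_{r,n}(x,\bar y) = \bigwedge_{k \leq n}
    \bigl( \exists x'\, \varphi_{r,k}(x',\bar y)
    \to \varphi_{r,k}(x,\bar y) \bigr),
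    \qquad
    \psi_{r,\omega} = \{\psi_{r,n} \colon n < \omega\}.
  \end{gather*}
  For every $\bar b$ the partial type $\psi_{r,\omega}(x,\bar b)$ is
  consistent, and it implies $p_r(x,\bar b)$ whenever the latter is
  consistent.

  Let $M \models T$ be $\aleph_0$-saturated.
  For each $r$ add a sort $Z_r$, consisting of all
  \begin{gather*}
    z = \bigl( \alpha,\bar b,(s_n)_{n \leq \omega},i \bigr),
    \qquad \alpha \in 2^\omega, \quad \bar b \in M, \quad
    M \models \psi_{r,n}(s_n,\bar b), \quad i < \omega.
  \end{gather*}
  Let $\nu(\alpha,\beta) \leq \omega$ denote the length of the longest
  common initial segment of two sequences.
  Equip $Z_r$ with the predicates ``$\alpha(n) = 1$'', with the functions
  giving $\bar b = \bar b(z)$, and, for each $\beta \in 2^\omega$, with the
  function
  \begin{gather*}
    t_\beta(z) = s_{\nu(\alpha,\beta)}.
  \end{gather*}
  Call the resulting structure $M_1$.
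  In any model of $\Th(M_1)$, the predicates assign a sequence
  $\alpha_z \in 2^\omega$ to each $z \in Z_r$.

  \smallskip\noindent\emph{Saturation.}
  The theory of $M_1$ says that $z \mapsto \bar b(z)$ is onto, and that
  $\alpha_z\rest n = \beta\rest n$ implies
  $\psi_{r,n}(t_\beta(z),\bar b(z))$.
  Given $\bar b$ in any of its models, choose $z \in Z_r$ with
  $\bar b(z) = \bar b$ and put $\beta = \alpha_z$.
  Then $t_\beta(z)$ realises $\psi_{r,\omega}(x,\bar b)$.
  So the $\cL$-reduct of that model is $\aleph_0$-saturated.

  \smallskip\noindent\emph{Elimination of quantifiers.}
  We claim that in $M_1$ every formula is equivalent to a Boolean
  combination of the predicates ``$\alpha_z(n) = 1$'', of equalities in the
  new sorts, and of $\cL$-formulae applied to terms.
  An existential quantifier over an old sort, in front of a conjunction of
  such formulae and their negations, is absorbed by the $\cL$-formulae.
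  Consider now $\exists z \in Z_r$.
  An equality between $z$ and another variable removes the quantifier, and
  inequalities with other variables can be met by changing the index $i$.
  After splitting into cases we are left with
  \begin{gather*}
    \exists z\, \bigl( \alpha_z\rest N = \sigma \wedge
    \chi(\bar b(z),t_{\beta_1}(z),\ldots,t_{\beta_k}(z),\bar w) \bigr),
  \end{gather*}
  where $\chi \in \cL$, the terms $\bar w$ do not involve $z$, and $N$ is
  so large that the $\beta_j\rest N$ are distinct.
  Let $n_j = \nu(\sigma,\beta_j) \leq N$; at most one $n_j$ equals $N$.
  The formula is equivalent to
  \begin{gather*}
    \exists \bar y\, x_0 \ldots x_N \Bigl(
    \bigwedge_{n \leq N} \psi_{r,n}(x_n,\bar y) \wedge
    \chi(\bar y,x_{n_1},\ldots,x_{n_k},\bar w) \Bigr).
  \end{gather*}
  Indeed, given $z$, take $x_n = s_n$, except that $x_N = t_{\beta_j}(z)$
  if $n_j = N$.
  This element is $s_n$ for some $N \leq n \leq \omega$, so it satisfies
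  $\psi_{r,N}$.
  Conversely, given $\bar y$ and the $x_n$, take $\bar b = \bar y$ and
  $s_n = x_n$ for $n \leq N$, and any admissible $s_n$ beyond.
  Take $\alpha$ extending $\sigma$, with $\alpha(N) \neq \beta_j(N)$ if
  $n_j = N$.
  This proves the claim, and with it the analogue of (i) for $\Th(M_1)$.

  \smallskip\noindent\emph{Types are countably generated.}
  Countably many formulae specify that $\alpha_z = \alpha$.
  For $\beta \neq \alpha$ they imply $t_\beta(z) = t_{\alpha^n}(z)$, where
  $n = \nu(\alpha,\beta)$ and $\alpha^n$ is $\alpha$ with the digit
  $\alpha(n)$ changed.
  By the claim, the type of a finite tuple is therefore determined by the
  $\alpha_z$, the equalities, and the $\cL$-type of a countable tuple of
  terms.
  As $T$ is first countable, countably many formulae suffice.

  \smallskip\noindent\emph{Merging the sorts.}
  We do this in the manner of the Alexandroff duplicate.
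  Replace the $Z_r$ with their disjoint union $Z$, and the functions on them
  with their graphs, keeping separate symbols for distinct $r$.
  Add a predicate for each $Z_r$ and for each
  $V_n = \bigcup_{r(n) = 1} Z_r$.
  Let $T^+$ be the resulting complete theory.
  The $V_n$ give every point of $Z$ a colour in $2^\omega$, and the points
  of $Z_r$ have colour $r$.

  A model of $T^+$ consists of a model of $\Th(M_1)$, whence (ii), together
  with some \emph{stray} points.
  These lie in no $Z_r$ and carry no structure but their colour.
  In an $\aleph_0$-saturated model the first part is $\aleph_0$-saturated
  and there are infinitely many stray points of each colour.
  By back-and-forth between such models, the type of a tuple is determined
  by the $\Th(M_1)$-type of its other members together with the colours and
  equalities of its stray members.
  This gives (i).
  Finally, a point of colour $r$ is stray if and only if it is not in $Z_r$,
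  so $T^+$ is first countable.
\end{proof}

\begin{thm}
  \label{thm:Cont}
  There is a complete one-sorted classical theory of size $\cont$, with
  infinitely many $1$-types, all of whose models are $\aleph_0$-saturated.
  With the identity perturbation system it satisfies \textup{(S)} but not
  \textup{(I$_1$)}.
\end{thm}
\begin{proof}
  Let $T_0$ be the theory of a set with $\aleph_0$ distinct constants,
  $T_{k+1} = T_k^+$ and $T = \bigcup T_k$.
  A $1$-type over a finite set only involves sorts of some $T_k$.
  By Lemma~\ref{lem:Step}(i) it is determined by its restriction to $T_k$,
  and by Lemma~\ref{lem:Step}(ii) that restriction is realised in any model
  containing the parameters.
  So all models of $T$ are $\aleph_0$-saturated.
  Now apply Lemma~\ref{lem:OneSort}, listing the sort of $T_0$ first.
  The space $\tS_1(T^\circ)$ is infinite and compact, so it has a
  non isolated point, at which (I$_1$) fails.
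\end{proof}

\subsection{A theory of size $\aleph_2$}

Below the continuum any counterexample must be scattered, so the method just
used is not available.
We use instead a graph in which each edge carries only finitely many data.
Its rule, $(*)$ below, is modelled on the argument of Erd\H{o}s and Hajnal
\cite{EH} that a colouring of the pairs from $\aleph_2$ by countably many
colours has a monochromatic $4$-cycle.

\begin{thm}
  \label{thm:Aleph2}
  Assume that $\aleph_2 \leq \cont$.
  There is a complete one-sorted classical theory of size $\aleph_2$, with a
  chain system, which satisfies \textup{(S)} but not \textup{(I$_1$)}.
\end{thm}
\begin{proof}
  Fix $I \subseteq 2^\omega$ of size $\aleph_2$.
  We use a sort $P$ with distinct constants $c_n$, $n < \omega$, and a sort
  $P'$ with a distinct constant for each $\alpha \in I$, also denoted
  $\alpha$.
  For each $m \geq 1$ there is a sort $A_m$, with a \emph{label} function
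  $\ell\colon A_m \to P'$.
  An \emph{edge} is an unordered pair $\{x,y\} \subseteq A_m$ whose labels
  are distinct members $\alpha,\beta$ of $I$.
  It carries the following data:
  \begin{itemize}
  \item an $m$-tuple $F(x,y)$ of distinct elements of $P$;
  \item an element $G_u(x,y) \in P'$ for each $n$ such that
    $\alpha\rest n = \beta\rest n$ and each $u \in 2^n$.
  \end{itemize}
  Since $\alpha \neq \beta$, these are finitely many elements.
  The language names the graphs of these functions separately for each $m$
  and each pair of labels, so it has size $\aleph_2$.
  The theory $T_0$ says all this, together with the following two schemes.
  \begin{itemize}
  \item[$(*)$] Suppose that $x,y,z \in A_m$ have distinct labels
    $\alpha,\beta,\gamma \in I$, that $\alpha\rest n = \beta\rest n$, and
    that $c_n$ occurs in both $F(x,z)$ and $F(y,z)$.
    Then $G_{\gamma\rest n}(x,y) = \gamma$.
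  \item[(Ext)] Let $X \subseteq A_m$ be finite.
    Prescribe a label for a new point $w$, and data for all edges between
    $w$ and $X$, so that $(*)$ holds on $X \cup \{w\}$.
    Then infinitely many points have this label and these data.
  \end{itemize}
  Both are first order.
  Indeed, for fixed labels in $I$ only finitely many data and instances of
  $(*)$ are involved, and what (Ext) says about other labels is expressed
  by requiring all fibres of $\ell$ to be infinite.

  Let $T_j$, in the language $\cL_j$, add to $T_0$ disjoint infinite sets
  $Q_0,\ldots,Q_{j-1} \subseteq P'$ which contain no constant.
  Let $T = \bigcup T_j$.

  \smallskip\noindent\emph{Consistency.}
  Start with the constants and the $Q_j$, the $A_m$ being empty.
  By taking unions of chains, it is enough to show that a structure
  satisfying $(*)$ can be extended by one point $w$ as in (Ext), preserving
  $(*)$.
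  We may assume that the label of $w$ is some $\alpha \in I$.
  For each $y \in A_m \setminus X$ with label
  $\beta \in I \setminus \{\alpha\}$, let $F(w,y)$ consist of new elements
  of $P$.
  Thus $F(w,z)$ can contain a constant only if $z \in X$.

  For such $y$, for $n$ with $\alpha\rest n = \beta\rest n$ and for
  $u \in 2^n$, we define $G_u(w,y)$.
  If some $z \in X$ has a label $\gamma \in I \setminus \{\alpha,\beta\}$
  extending $u$, and $c_n$ occurs in both $F(w,z)$ and $F(y,z)$, put
  $G_u(w,y) = \gamma$.
  Otherwise choose any value.
  Suppose that two such points $z,z'$ had distinct labels.
  Both labels extend $u$, so $(*)$ applies to $z,z',w$ in $X \cup \{w\}$ and
  to $z,z',y$ in the old structure.
  It gives
  \begin{gather*}
    \alpha = G_{\alpha\rest n}(z,z') = G_{\beta\rest n}(z,z') = \beta,
  \end{gather*}
  which is false.
  So $G_u(w,y)$ is well defined.

  Consider an instance of $(*)$ which involves $w$.
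  If $w$ plays the part of $z$, the other two points lie in $X$, and the
  instance holds by assumption.
  Otherwise we may assume that $w$ plays the part of $x$, and then
  $z \in X$.
  The instance holds by assumption if $y \in X$, and by the definition of
  $G_u(w,y)$ if not.

  \smallskip\noindent\emph{Back-and-forth.}
  Call a model of $T_j$ rich if there are infinitely many non constant
  elements in $P$, and infinitely many in $P'$ outside
  $Q_0,\ldots,Q_{j-1}$.
  Every $\aleph_0$-saturated model is rich.
  Consider bijections between finite sets closed under labels and edge data
  which preserve sorts, labels, edge data, the $Q_i$ for $i < j$, and the
  property of being any given constant.
  Between rich models these extend to any element of $P$ or $P'$.
  To extend one to $w \in A_m$, first extend it to the label of $w$ and to
  the finitely many data on the edges from $w$ to the domain, and then apply
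  (Ext).
  Hence $T_j$ is complete, its rich models are $\aleph_0$-saturated, and it
  has a unique type of a non constant element of $P$.

  \smallskip\noindent\emph{The $\cL_j$-reduct of every model of $T$ is
    rich.}
  For $P'$ this is witnessed by $Q_j$.
  For $P$, fix $m$ and choose $x_\alpha \in A_m$ with label $\alpha$ for
  each $\alpha \in I$.
  Take $I_0 \subseteq I$ of size $\aleph_1$.
  There is $\gamma \in I \setminus I_0$ distinct from all the
  $G_u(x_\alpha,x_\beta)$ with $\alpha,\beta \in I_0$.
  Suppose that for every $\alpha \in I_0$ some constant $c_{n(\alpha)}$
  occurs in $F(x_\alpha,x_\gamma)$.
  As $I_0$ is uncountable, there are $\alpha \neq \beta$ in $I_0$ with
  $n(\alpha) = n(\beta) = n$ and $\alpha\rest n = \beta\rest n$.
  Then $(*)$ gives $G_{\gamma\rest n}(x_\alpha,x_\beta) = \gamma$, contrary
  to the choice of $\gamma$.
  So some $F(x_\alpha,x_\gamma)$ consists of $m$ distinct non constant
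  elements, and $m$ was arbitrary.

  \smallskip\noindent\emph{Conclusion.}
  Apply Lemma~\ref{lem:OneSort} to $T$ and to each $T_j$, with the same list
  of sorts, starting with $P$.
  Then $T^\circ$ is the increasing union of the $T_j^\circ$, and we give it
  the corresponding chain system.
  The reduct of any model of $T^\circ$ to $T_j^\circ$ is
  $\aleph_0$-saturated, so (S) holds.
  The space $\tS_1(T^\circ)$ consists of the types corresponding to the
  $c_n$ and of their limit $p$.
  These are already distinguished in $T_0^\circ$, so $E_{1/2}(p) = \{p\}$,
  which has empty interior.
\end{proof}

\subsection{The exact bound}

\begin{thm}
  \label{thm:Main}
  For an infinite cardinal $\kappa$ the following conditions are equivalent.
  \begin{enumerate}
  \item For every complete theory $T$ with $|T| \leq \kappa$ and every
    perturbation system for $T$, conditions \textup{(S)} and \textup{(I)}
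    are equivalent.
  \item $\kappa < \min(\aleph_2,\cont)$.
  \end{enumerate}
  For theories in this range, \textup{(S)} is also equivalent to
  \textup{(I$_1$)}, and to the existence of a club of categorical
  sub-languages.
\end{thm}
\begin{proof}
  Assume (ii), and let $T$ of size at most $\kappa$ satisfy (S).
  It is $\fp$-scattered by Lemma~\ref{lem:Scat}(ii), so it satisfies (I) by
  Theorem~\ref{thm:Aleph1}.
  The converse always holds, and the last assertion follows from
  Theorem~\ref{thm:Club}.

  If (ii) fails then either $\cont \leq \kappa$ or
  $\aleph_2 \leq \kappa < \cont$.
  Then (i) fails by Theorem~\ref{thm:Cont} or by Theorem~\ref{thm:Aleph2},
  respectively.
\end{proof}

\section{The bound for weakly open systems}
\label{sec:Open}

Theorem~\ref{thm:Cont} uses the identity system, so the bound in
Corollary~\ref{cor:Open} is exact when $\cont < \aleph_\omega$.
The next result shows that the term $\aleph_\omega$ cannot be removed from
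it either.

\begin{prp}
  After adding any number of random reals to a model of GCH, there is a
  complete one-sorted classical theory of size $\aleph_\omega$, with
  infinitely many $1$-types, all of whose models are $\aleph_0$-saturated.
\end{prp}
\begin{proof}
  We start in the ground model, with a familiar diagonal argument.
  Let $\lambda$ be infinite and let $\Lambda$ be the set of its finite
  subsets.
  Let $J$ be the set of injective transfinite sequences in
  $\Lambda^\Lambda$, and $I = \Lambda \sqcup J$, so
  $|I| = 2^{2^\lambda} = \lambda^{++}$.
  Define $e\colon [I]^3 \to \Lambda$ by
  \begin{gather*}
    e(v,s,t) = v \cup t(\dom s)(v)
  \end{gather*}
  if $v \in \Lambda$ and $s$ is a proper initial segment of $t \in J$, and
  by $e = \varnothing$ on other triples.

  For every $f\colon [I]^2 \to \Lambda$ there is a triple $\tau$ such that
  $e(\tau)$ includes the three values of $f$ on $[\tau]^2$.
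  To see this, let $h_s = f(\cdot,s) \in \Lambda^\Lambda$ for $s \in J$, and
  define $t(\xi) = h_{t\rest\xi}$ for as long as $t$ stays injective.
  We stop at some $t \in J$ with $h_t = t(\eta) = h_s$, where
  $\eta < \dom t$ and $s = t\rest\eta$.
  Then $\tau = \{f(s,t),s,t\}$ will do.

  In the extension, which has the same cardinals, it follows that:
  \begin{itemize}
  \item[$(\dagger)$] For every $f\colon [I]^2 \to \lambda$ there is a triple
    $\tau$ with $f([\tau]^2) \subseteq e(\tau)$.
  \end{itemize}
  Indeed, given a name for $f$ and a condition, choose for each pair a
  finite set which contains its value with conditional probability greater
  than $2/3$.
  The previous paragraph, applied to these finite sets, gives a triple which
  works with positive conditional probability.

  Now work in the extension and modify the theory $T_0$ from the proof of
  Theorem~\ref{thm:Aleph2} as follows.
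  For each $k < \omega$ there is a sort $P_k$ with $\aleph_{2k}$ distinct
  constants.
  Let $e_k$ be the mapping above for $\lambda = \aleph_{2k}$, viewed as
  sending triples of constants of $P_{k+1}$ to finite sets of constants of
  $P_k$.
  For $m \geq 1$ there is a sort $A_{k,m}$ with labels in $P_{k+1}$.
  An edge, that is, a pair with distinct constant labels, carries only an
  $m$-tuple $F$ of distinct elements of $P_k$.
  In place of $(*)$ we require that in a triangle with set of labels $\tau$,
  at least one of the three tuples avoid $e_k(\tau)$.
  We keep (Ext), for the new rule.

  This theory is consistent, since a triangle satisfies the rule as soon as
  one of its edges is given new elements.
  In any model, choose a point of $A_{k,m}$ with each constant label.
  By $(\dagger)$, some edge between these points carries no constant.
  So each $P_k$ has infinitely many non constant elements, and the same
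  back-and-forth as before applies to any two models.
  The theory is therefore complete and all its models are
  $\aleph_0$-saturated.
  We conclude by Lemma~\ref{lem:OneSort}, listing $P_0$ first.
\end{proof}

This leaves one case undecided.

\begin{qst}
  Does ZFC prove that some complete classical theory of size at most
  $\aleph_\omega$ has a non isolated type and only $\aleph_0$-saturated
  models?
\end{qst}

A positive answer would make the bound of Corollary~\ref{cor:Open} exact in
ZFC, as is that of Theorem~\ref{thm:Main}.

\end{document}
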